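\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\al}{\alpha}

\begin{document}

\title[Capillary $L_p$ Minkowski Flows: A Short Proof]{Capillary $L_p$ Minkowski Flows:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of J. Hu, Y. Hu and Ivaki on the long-time existence and subsequential convergence of capillary $L_p$ Minkowski flows, for even data when $p>-n-1$ and for general data when $p>n+1$. The principal radii of curvature are bounded by one application of the maximum principle, which needs no gradient estimate and no prior bound on the Gauss curvature.
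\end{abstract}

\keywords{Capillary $L_p$ Minkowski problem, Gauss curvature flow, Robin boundary condition}
\subjclass[2020]{53C21, 35K55, 35K96, 52A20}
\maketitle

\section{Introduction}\label{Sec1}

In its smooth form, the Minkowski problem prescribes the Gauss curvature of a closed convex hypersurface as a function of the normal; see \cite{CY76,P78}. Lutwak's $L_p$ version \cite{L93} weights the curvature by a power of the support function; see also \cite{CW06}. Both problems can be solved by curvature flows \cite{CW00,BIS19}. This note concerns the corresponding flows for hypersurfaces that meet a hyperplane at a fixed angle.

Let $n\geq1$, $\bbR^{n+1}_+=\{y:y_{n+1}>0\}$ and $e=-E_{n+1}$. A smooth, compact, properly embedded hypersurface $\Sigma\subset\overline{\bbR^{n+1}_+}$ is \emph{capillary} with contact angle $\theta$ if its outer unit normal satisfies $\nu\cdot e=-\cos\theta$ along $\partial\Sigma\subset\partial\bbR^{n+1}_+$. It is \emph{strictly convex} if its second fundamental form is positive definite and it bounds, together with $\partial\bbR^{n+1}_+$, a convex body $\widehat\Sigma$. In that case $\tilde\nu=\nu+\cos\theta\,e$ maps $\Sigma$ diffeomorphically onto the cap
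\[
\cC_\theta=\{\xi\in\overline{\bbR^{n+1}_+}:|\xi-\cos\theta\,e|=1\}.
\]
Through this map we regard the position vector $X$, the \emph{capillary support function} $h=X\cdot\nu$ and the Gauss curvature $\cK$ as functions on $\cC_\theta$. A function on $\cC_\theta$ is \emph{even} if it is invariant under $(\xi',\xi_{n+1})\mapsto(-\xi',\xi_{n+1})$, and $\Sigma$ is even if $h$ is.

For a smooth function $f>0$ on $\cC_\theta$, the capillary $L_p$ Minkowski problem is
\begin{equation}\label{Lp}
\left\{
\begin{aligned}
\det(\nabla^2h+hI)&=fh^{p-1}&&\text{in }\cC_\theta,\\
\nabla_\mu h&=\cot\theta\,h&&\text{on }\partial\cC_\theta,
\end{aligned}
\right.
\end{equation}
where $\mu$ is the outer unit conormal. For $\theta<\frac\pi2$ it was studied by Mei, Wang and Weng \cite{MWW25,MWW25a} when $p\geq1$, and by Y. Hu and Ivaki \cite{HI25} when $-n-1<p<1$. J. Hu, Y. Hu and Ivaki \cite{HHI25} then introduced the flows
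\begin{equation}\label{flow}
\left\{
\begin{aligned}
\partial_\tau X&=-\al(\tau)\,\frac{f\circ\tilde\nu\,(X\cdot\nu)^p}{1+\cos\theta\,(\nu\cdot e)}\,\cK\tilde\nu+X&&\text{on }\Sigma_\tau,\\
\tilde\nu\cdot e&=0&&\text{on }\partial\Sigma_\tau,
\end{aligned}
\right.
\end{equation}
starting from a given $\Sigma_0$, where either $\al\equiv1$ or
\begin{equation}\label{alpha}
\al=\frac{(n+1)V(\widehat{\Sigma_0})}{\int_{\cC_\theta}fh^p\,d\xi}.
\end{equation}
Here $V$ denotes volume. As usual, a solution is a family of hypersurfaces, so \eqref{flow} is understood up to tangential reparametrization. We reprove the two theorems of \cite{HHI25}.

\begin{thm}\label{thm1}
Let $p>-n-1$ and $\theta\in(0,\frac\pi2)$. Assume that $f\in C^\infty(\cC_\theta)$ is positive and even, and that $\Sigma_0$ is a smooth, even, strictly convex capillary hypersurface. Then the flow \eqref{flow}, \eqref{alpha} has a smooth, even, strictly convex solution $\Sigma_\tau$ for all $\tau>0$. Along some sequence $\tau_i\to\infty$ it converges in $C^\infty$ to a smooth, even, strictly convex capillary hypersurface whose capillary support function solves
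\begin{equation}\label{static}
\left\{
\begin{aligned}
\det(\nabla^2h+hI)&=\frac{(n+1)V(\widehat{\Sigma_0})}{\int_{\cC_\theta}fh^p\,d\xi}\,fh^{p-1}&&\text{in }\cC_\theta,\\
\nabla_\mu h&=\cot\theta\,h&&\text{on }\partial\cC_\theta.
\end{aligned}
\right.
\end{equation}
\end{thm}

\begin{thm}\label{thm2}
Let $p>n+1$ and $\theta\in(0,\frac\pi2)$. Assume that $f\in C^\infty(\cC_\theta)$ is positive, and that $\Sigma_0$ is a smooth, strictly convex capillary hypersurface with positive capillary support function. Then the flow \eqref{flow} with $\al\equiv1$ has a smooth, strictly convex solution for all $\tau>0$. Along some sequence $\tau_i\to\infty$ it converges in $C^\infty$ to a smooth, strictly convex capillary hypersurface solving \eqref{Lp}.
\end{thm}

The proof in \cite{HHI25} bounds, in turn, $h$ (in three cases, according to the sign of $p$), $|\nabla h|$, $\cK$ from above, $\cK$ from below, and the sum $\sigma_1$ of the principal radii. The last step uses the lower bound for $\cK$ both in the interior and on the boundary. The recent extensions to other capillary flows \cite{LL26,HHY26,Gao26} also bound $\cK$ from both sides before they turn to the radii. For a logarithmic flow, Mei and Weng \cite{MW26} bound the radii first, using a test function with gradient terms and a boundary correction.

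Our observation is that the radii can be bounded directly from the $C^0$ estimate. A central projection turns $h$ into a convex function $u$ on the unit ball, with $x\cdot Du=u$ on the boundary, and we apply the maximum principle to
\[
Q=\log\Delta u-N\log u+\tfrac12|x|^2 .
\]
The term $-N\log u$ serves twice. Its outer normal derivative is $-N$, which rules out a boundary maximum. It also contributes $-N$ to the evolution of $Q$, which forces the Gauss curvature to be bounded below at an interior maximum, the only point where such a bound is needed. The gradient estimate, the separate lower bound for $\cK$ and the case analysis on the boundary all drop out. Moreover, we never differentiate the nonlocal factor $\al$, and one argument gives the $C^0$ estimate for all $p>-n-1$.

Several ingredients are borrowed. The central projection is classical \cite{CY76,P78}. Lemma \ref{lem:trace}(i) is the real form of the inequality of Aubin and Yau \cite{Aub78,Yau78}. Part (ii) of that lemma comes from differentiating the boundary condition as in \cite{LTU86,HHI25}, and the spherical form of the identity \eqref{squares} behind it appears in \cite{MW26}. A weight $h^{-N}$ is used in \cite{HHI25} for the lower bound of $\cK$. The monotone functionals are those of \cite{HHI25}, the first written as a power mean as in \cite{HHY26}. The $C^0$ estimate passes to a symmetric body as in \cite{HI25,HHI25} and uses the Blaschke--Santal\'o inequality as in \cite{CW06}. Lemma \ref{lem:tso} is Tso's argument \cite{Tso85}.

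Section \ref{Sec2} transfers the flows to the ball and states the two standard results that we quote. Section \ref{Sec3} contains the monotonicity formulas and Section \ref{Sec4} the a priori estimates. The theorems are proved in Section \ref{Sec5}.

\section{Preliminaries}\label{Sec2}

Strictly convex capillary hypersurfaces correspond, through $X=\nabla h+h\nu$, to smooth functions $h$ with $\nabla^2h+hI>0$ on $\cC_\theta$ and $\nabla_\mu h=\cot\theta\,h$ on $\partial\cC_\theta$; see \cite[Sec.~2]{MWWX25}. The boundary condition says that $X\cdot e=0$, and $\cK^{-1}=\det(\nabla^2h+hI)$. The normal component of \eqref{flow} is
\begin{equation}\label{hflow}
\partial_\tau h=h-\al fh^p\cK .
\end{equation}
Conversely, if such functions $h(\cdot,\tau)$ solve \eqref{hflow}, then the two sides of \eqref{flow} differ by a vector field tangent to $\Sigma_\tau$. On the boundary this field is horizontal, hence tangent to $\partial\Sigma_\tau$, so a reparametrization removes it.

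Let $B$ be the closed unit ball in $\bbR^n$, and put $a=\cot\theta>0$ and $\rho=\sqrt{|x|^2+a^2}$. We parametrize $\cC_\theta$ over $B$ by $\nu=(x,a)/\rho$, $\xi=\nu+\cos\theta\,e$, and set
\[
u(x)=\rho\,h(\xi),\qquad g(x)=a^2\rho^{-n-1-p}f(\xi).
\]
Thus $u(x)$ is the value at $(x,a)$ of the $1$-homogeneous support function of $\widehat\Sigma$. The gradient of that function is $X$, so Euler's relation gives
\begin{equation}\label{X}
X=\Big(Du,\ \frac{u-x\cdot Du}{a}\Big).
\end{equation}
Hence the conditions on $h$ become $D^2u>0$ in $B$ and $x\cdot Du=u$ on $\partial B$. We call $u$ \emph{admissible} if it satisfies these two conditions and is positive. Positivity is automatic when $\Sigma$ is even. Indeed, $u-x\cdot Du$ strictly decreases along rays and vanishes on $\partial B$, so $u(0)>0$, and an even convex function is smallest at $0$.

The area elements of $\cC_\theta$ and $\Sigma$ are $d\xi=a\rho^{-n-1}dx$ and $dA=a^{-1}\rho\det D^2u\,dx$. Therefore $\cK=a^2\rho^{-n-2}/\det D^2u$ and
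\[
W(u):=\int_Bu\det D^2u\,dx=(n+1)aV(\widehat\Sigma),\qquad
\int_Bgu^p\,dx=a\int_{\cC_\theta}fh^p\,d\xi .
\]
The flow now reads
\begin{equation}\label{uflow}
\left\{
\begin{aligned}
&u_\tau=u-\al G,\qquad G:=\frac{gu^p}{\det D^2u},&&\text{in }B,\\
&x\cdot Du=u&&\text{on }\partial B,
\end{aligned}
\right.
\end{equation}
with $u(\cdot,0)=u_0$, and \eqref{alpha} becomes
\begin{equation}\label{ualpha}
\al=W(u_0)\Big/\int_Bgu^p\,dx .
\end{equation}
By a \emph{solution} on $[0,T)$ we mean a family of admissible functions that is smooth on $B\times(0,T)$, with $u,Du,D^2u$ continuous up to time $0$. Subscripts denote partial derivatives, and $(u^{ij})$ is the inverse of $D^2u$.

We quote two standard results. The first is the Blaschke--Santal\'o inequality \cite[Ch.~10]{Sch14}: the support function $\hat h$ of an origin-symmetric convex body $\Xi\subset\bbR^{n+1}$ satisfies
\begin{equation}\label{BS}
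V(\Xi)\int_{\bbS^n}\hat h^{-n-1}\leq\frac{|\bbS^n|^2}{n+1}.
\end{equation}
The second is the theory of concave, uniformly parabolic equations with an oblique boundary condition. As in \cite{HHI25}, we apply it to the unnormalized flow
\begin{equation}\label{vflow}
v_t=-\frac{gv^p}{\det D^2v}\ \text{ in }B,\qquad x\cdot Dv=v\ \text{ on }\partial B .
\end{equation}

\begin{thm}\label{thm:par}
For each smooth admissible initial function, \eqref{vflow} has a unique solution on a maximal interval $[0,T)$. Suppose that $T'\leq T$ is finite and that
\[
\Lambda^{-1}\leq v\leq\Lambda,\qquad \Lambda^{-1}I\leq D^2v\leq\Lambda I\qquad\text{on }B\times[0,T').
\]
Then $T'<T$, and $\|v(\cdot,t)\|_{C^k(B)}\leq C(n,p,g,\Lambda,\delta,k)$ for all $k$ and $0<\delta\leq t<T'$.
\end{thm}

The first assertion is local existence in $C^{2+\gamma,1+\gamma/2}$, for which the only compatibility condition is that the initial function satisfies the boundary condition \cite[Sec.~8.5]{Lun95}. For the second, note that $A\mapsto-1/\det A$ is concave and uniformly elliptic on $\{\Lambda^{-1}I\leq A\leq\Lambda I\}$. So the H\"older estimates for second derivatives \cite{D88}, \cite[Ch.~XIV]{Lie96} and the Schauder estimates apply, and the solution can be restarted at $T'$.

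\section{Monotone Quantities}\label{Sec3}

The flat side of $\widehat{\Sigma_\tau}$ stays in $\partial\bbR^{n+1}_+$, so the first variation of volume is $\int_{\Sigma_\tau}\partial_\tau h\,dA$. On the ball this says
\begin{equation}\label{var}
\frac{d}{d\tau}W(u)=(n+1)\int_Bu_\tau\det D^2u\,dx .
\end{equation}
Multiplying \eqref{uflow} by $u^{-1}u_\tau\det D^2u$ and integrating gives
\begin{equation}\label{diss}
\al\int_Bgu^{p-1}u_\tau\,dx=\frac{1}{n+1}\frac{d}{d\tau}W(u)-\mathcal D,
\qquad \mathcal D:=\int_B\frac{u_\tau^2}{u}\det D^2u\,dx .
\end{equation}
Let $\|u\|_s=\big(\int_Bgu^s/\int_Bg\big)^{1/s}$ for $s\neq0$, and $\|u\|_0=\exp\big(\int_Bg\log u/\int_Bg\big)$. By Jensen's inequality, $\|u\|_s$ is non-decreasing in $s\in\bbR$.

\begin{lemma}\label{lem:mono}
Along \eqref{uflow}, \eqref{ualpha} we have
\[
W(u)\equiv W(u_0),\qquad \frac{d}{d\tau}\log\|u\|_p=-\frac{\mathcal D}{W(u_0)}.
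\]
Along \eqref{uflow} with $\al\equiv1$ and $p\neq0$ we have
\[
\frac{d}{d\tau}\Big(\frac1p\int_Bgu^p\,dx-\frac{W(u)}{n+1}\Big)=-\mathcal D .
\]
\end{lemma}

\begin{proof}
In the first case \eqref{var} gives $\frac{d}{d\tau}W(u)=(n+1)(W(u)-W(u_0))$, so $W(u)\equiv W(u_0)$. For every $p$, including $p=0$, we have $\frac{d}{d\tau}\log\|u\|_p=\int_Bgu^{p-1}u_\tau/\int_Bgu^p$. Both formulas now follow from \eqref{diss}.
\end{proof}

\section{Regularity Estimates}\label{Sec4}

In this section $u$ is a solution of \eqref{uflow} on $[0,T)$. The positive constants $c,C,C_1,\Lambda$ never depend on $T$.

\subsection{Regularity Estimates I}
We begin with the $C^0$ estimate for the volume-preserving flow.

\begin{lemma}\label{lem:C0}
Let $p>-n-1$, and let $u$ be an even solution of \eqref{uflow}, \eqref{ualpha}. Then there is $\Lambda=\Lambda(n,p,\theta,g,u_0)$ such that
\begin{equation}\label{C0}
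\Lambda^{-1}\leq u\leq\Lambda,\qquad \Lambda^{-1}\leq\al\leq\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\tau$. Let $\Xi$ be the convex hull of $\widehat{\Sigma_\tau}\cup(-\widehat{\Sigma_\tau})$, let $\hat h$ be its support function, and let $R=\max_{y\in\Xi}|y|$. For $y\in\widehat{\Sigma_\tau}$ and $x\in B$ we have $-y\cdot(x,a)\leq y\cdot(-x,a)\leq u(-x)=u(x)$. Hence $u(x)=\hat h(x,a)=\rho\,\hat h(\nu)$.

By Lemma \ref{lem:mono}, $V(\Xi)\geq V(\widehat{\Sigma_0})$. Also $\hat h(z)\geq R|z\cdot z_0|$ for some $z_0\in\bbS^n$, because $\Xi=-\Xi$. These two facts and \eqref{BS} give
\[
\int_{\bbS^n}\hat h^{-n-1}\leq C,\qquad \int_{\bbS^n}\hat h^{-1/2}\leq CR^{-1/2}.
\]
Put $q=\max\{-p,\frac12\}$. Since $q<n+1$, we can write $q=\frac\lambda2+(1-\lambda)(n+1)$ with $\lambda\in(0,1]$. We have $\|u\|_{-q}\leq\|u\|_p\leq\|u_0\|_p$, so H\"older's inequality yields
\[
\|u_0\|_p^{-q}\leq\|u\|_{-q}^{-q}\leq C\int_{\bbS^n}\hat h^{-q}\leq CR^{-\lambda/2}.
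\]
Thus $\hat h\leq R\leq C$. For each $z\in\bbS^n$, the body $\Xi$ lies in the ball of radius $R$ and in a slab of width $2\hat h(z)$. So $V(\Xi)\leq CR^n\hat h(z)$, and $\hat h\geq c$. This bounds $u$ from both sides, and then \eqref{ualpha} bounds $\al$.
\end{proof}

The next lemma does not involve the flow. It controls $\log\Delta u$ by $\log\det D^2u$, both in the interior and on the boundary.

\begin{lemma}\label{lem:trace}
Every smooth admissible function $u$ satisfies
\begin{enumerate}
\item[(i)] $\Delta\log\det D^2u\leq\Delta u\cdot u^{ij}(\log\Delta u)_{ij}$ in $B$;
\item[(ii)] $x\cdot D\log\Delta u\leq|x\cdot D\log\det D^2u|$ on $\partial B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Rotate so that $D^2u=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ at the given point. By the Cauchy--Schwarz inequality, $(\Delta u)_i^2\leq\Delta u\sum_ju_{ijj}^2/\lambda_j$. Hence
\[
\Delta\log\det D^2u=\sum_i\frac{(\Delta u)_{ii}}{\lambda_i}-\sum_{i,j,k}\frac{u_{ijk}^2}{\lambda_i\lambda_j}
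\leq\sum_i\frac{1}{\lambda_i}\Big((\Delta u)_{ii}-\frac{(\Delta u)_i^2}{\Delta u}\Big),
\]
which is (i).

(ii) Rotate so that the point is $(0,\dots,0,1)$ and the block $(u_{ij})_{i,j<n}$ is diagonal there. The function $w=x\cdot Du-u$ vanishes on the unit sphere, so at this point $w_i=0$ and $w_{ii}=w_n$ for each $i<n$. Since $w_i=x\cdot Du_i$ and $w_{ii}=u_{ii}+x\cdot Du_{ii}$, we obtain $D^2u=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ and $u_{iin}=\lambda_n-\lambda_i$ for $i<n$. Therefore
\begin{equation}\label{squares}
(\Delta u)_n-\lambda_n(\log\det D^2u)_n=\sum_{i<n}u_{iin}\Big(1-\frac{\lambda_n}{\lambda_i}\Big)=-\sum_{i<n}\frac{(\lambda_n-\lambda_i)^2}{\lambda_i}\leq0 .
\end{equation}
Now divide by $\Delta u$ and use $0<\lambda_n\leq\Delta u$.
\end{proof}

The two remaining estimates hold for any $p\in\bbR$ and any function $\al(\tau)$, as long as \eqref{C0} holds. Put
\[
\cL=\partial_\tau-\al G\,u^{ij}\partial_i\partial_j,\qquad H=\sum_iu^{ii}.
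\]
From \eqref{uflow} we get
\begin{equation}\label{Lu}
\cL u=u-(n+1)\al G,\qquad \cL|x|^2=-2\al GH .
\end{equation}
For $\tau>0$, both $u$ and $u_\tau$ satisfy the linear boundary condition, and hence so does $\al G=u-u_\tau$:
\begin{equation}\label{bG}
x\cdot DG=G\qquad\text{on }\partial B .
\end{equation}

\begin{lemma}\label{lem:radii}
If \eqref{C0} holds, then $\Delta u\leq C(n,p,g,u_0,\Lambda)$.
\end{lemma}

\begin{proof}
Let $N=\max_{\partial B}|x\cdot D\log g|+|p|+3$ and
\[
Q=\log\Delta u-N\log u+\tfrac12|x|^2 .
\]
Fix $T'<T$, and consider a point where $Q$ attains its maximum over $B\times[0,T']$. By \eqref{C0} it suffices to bound $\Delta u$ at this point. We may therefore assume that $\tau>0$ and $\Delta u\geq1$ there.

On $\partial B$, \eqref{bG} gives $x\cdot D\log\det D^2u=x\cdot D\log g+p-1$. By Lemma \ref{lem:trace}(ii),
\[
x\cdot DQ\leq|x\cdot D\log g+p-1|-N+1<0 .
\]
So the point is interior, and $\cL Q\geq0$ there.

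Since $\Delta G\geq G\,\Delta\log G$, we have
\[
\partial_\tau\Delta u=\Delta u-\al\Delta G\leq\Delta u+\al G\big(\Delta\log\det D^2u-\Delta\log(gu^p)\big).
\]
Dividing by $\Delta u$ and applying Lemma \ref{lem:trace}(i), we find
\[
\cL\log\Delta u\leq1-\al G\Big(\frac{\Delta\log g}{\Delta u}+\frac pu-\frac{p|Du|^2}{u^2\Delta u}\Big).
\]
On the other hand, \eqref{Lu} gives
\[
\cL\log u=1-\al G\Big(\frac{n+1}{u}-\frac{u^{ij}u_iu_j}{u^2}\Big).
\]
Now $|Du|^2/\Delta u\leq u^{ij}u_iu_j$ and $N\geq|p|$, so the gradient terms in $\cL Q$ have a nonpositive sum. Hence, at the maximum point,
\[
0\leq\cL Q\leq1-N+\al G\,(C_1-H),\qquad C_1=\max_B|\Delta\log g|+\big((n+1)N+|p|\big)\Lambda .
\]
As $N\geq2$, this forces both $H\leq C_1$ and $\al G\geq1/C_1$. The first inequality says that every eigenvalue of $D^2u$ is at least $1/C_1$. The second says that their product is at most $C_1\al gu^p\leq C$. Thus every eigenvalue is at most $CC_1^{n-1}$.
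\end{proof}

\begin{lemma}\label{lem:tso}
If \eqref{C0} holds, then $G\leq C(n,p,g,u_0,\Lambda)$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\frac1{4\Lambda}$ and $\varphi=u-\varepsilon(2+|x|^2)$, so that $\varepsilon\leq\varphi\leq\Lambda$. Consider a point where $G/\varphi$ attains its maximum over $B\times[0,T']$. It suffices to bound $G$ there, and we may assume that $\tau>0$. On $\partial B$ we have $x\cdot D\varphi=\varphi+\varepsilon$, so $x\cdot D(G/\varphi)<0$ by \eqref{bG}. The point is therefore interior.

From $G_\tau/G=pu_\tau/u-u^{ij}(u_{ij}-\al G_{ij})$ we get $\cL G/G=p-n-p\al G/u$. Together with \eqref{Lu}, this shows that at the maximum point
\[
0\leq\frac{\cL G}{G}-\frac{\cL\varphi}{\varphi}
=p-n-\frac{p\al G}{u}-\frac{u-(n+1)\al G+2\varepsilon\al GH}{\varphi}
\leq C+CG-cGH .
\]
Since $H\geq n(\det D^2u)^{-1/n}\geq cG^{1/n}$, we conclude that $G\leq C$.
\end{proof}

Lemma \ref{lem:tso} bounds $\det D^2u$ from below. In view of Lemma \ref{lem:radii}, \eqref{C0} therefore implies
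\begin{equation}\label{C2}
C^{-1}I\leq D^2u\leq CI\qquad\text{on }B\times[0,T).
\end{equation}

\subsection{Regularity Estimates II}
For the flow with $\al\equiv1$, only the $C^0$ estimate remains to be proved.

\begin{lemma}\label{lem:C0b}
If $p>n+1$ and $\al\equiv1$, then \eqref{C0} holds with $\Lambda=\Lambda(n,p,g,u_0)$.
\end{lemma}

\begin{proof}
Let $\psi=\frac12+|x|^2$. Then $x\cdot D(u/\psi)<0$ on $\partial B$. So if the maximum $M$ of $u/\psi$ over $B\times[0,T']$ is attained at a positive time, it is attained at an interior point. There $u=M\psi$, $D^2u\leq2MI$ and $u_\tau\geq0$. Then \eqref{uflow} gives $g(M\psi)^{p-1}\leq(2M)^n$, and $M\leq C$ because $p-1>n$.

For $\psi=2+|x|^2$ we have $x\cdot D(u/\psi)>0$ on $\partial B$. The same argument, applied to the minimum $m$ of $u/\psi$, gives $g(m\psi)^{p-1}\geq(2m)^n$, and so $m\geq c$.
\end{proof}

\section{Convergence}\label{Sec5}

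\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $v$ be the maximal solution of \eqref{vflow} with initial value $u_0$, defined on $[0,T)$. In the setting of Theorem \ref{thm1}, $v$ is even by uniqueness. Put
\[
u(\cdot,\tau)=e^\tau v(\cdot,t(\tau)),\qquad t'(\tau)=\al\,e^{(p-n-1)\tau},\qquad t(0)=0,
\]
where $\al=e^{-p\tau}W(u_0)/\int_Bg\,v(\cdot,t)^p\,dx$ for Theorem \ref{thm1}, and $\al\equiv1$ for Theorem \ref{thm2}. This is an ordinary differential equation for $t(\tau)\in[0,T)$; let $[0,\tau^*)$ be its maximal interval. By homogeneity, $u$ solves \eqref{uflow} with the required $\al$. By Section \ref{Sec4}, it satisfies \eqref{C0} and \eqref{C2} on $[0,\tau^*)$.

Suppose that $\tau^*<\infty$. Then $t'$ is bounded, so $T'=\lim_{\tau\to\tau^*}t(\tau)$ is finite, and $v=e^{-\tau}u$ satisfies the bounds of Theorem \ref{thm:par} on $[0,T')$. Hence $T'<T$, and $t(\tau)$ extends beyond $\tau^*$. This contradiction shows that $\tau^*=\infty$.

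For any $\tau_0\geq0$, the function $e^{\tau_0-\tau}u$, $\tau_0\leq\tau<\tau_0+2$, solves \eqref{vflow} in the time variable $s$ given by $ds/d\tau=\al\,e^{(p-n-1)(\tau-\tau_0)}$, $s(\tau_0)=0$. It satisfies the bounds of Theorem \ref{thm:par}, and $s(\tau_0+1)\geq c$, with constants independent of $\tau_0$. Therefore
\[
\|u(\cdot,\tau)\|_{C^k(B)}\leq C_k\qquad\text{for all }\tau\geq1\text{ and all }k .
\]

By \eqref{C0} and \eqref{C2}, the functionals in Lemma \ref{lem:mono} are bounded and $\mathcal D\geq c\int_Bu_\tau^2\,dx$. So $\int_0^\infty\int_Bu_\tau^2\,dx\,d\tau<\infty$, and there are $\tau_i\to\infty$ with $u_\tau(\cdot,\tau_i)\to0$ in $L^2(B)$. By the Arzel\`a--Ascoli theorem, a subsequence of $u(\cdot,\tau_i)$ converges in $C^\infty(B)$ to an admissible function $u_\infty$, which is even in the setting of Theorem \ref{thm1}. Passing to the limit in \eqref{uflow} gives
\[
\det D^2u_\infty=\al_\infty\,g\,u_\infty^{p-1},
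\]
where $\al_\infty=W(u_0)/\int_Bgu_\infty^p\,dx$ for Theorem \ref{thm1}, and $\al_\infty=1$ for Theorem \ref{thm2}. On $\cC_\theta$ these are \eqref{static} and \eqref{Lp}, respectively. By \eqref{X}, the hypersurfaces $\Sigma_{\tau_i}$ converge in $C^\infty$ to the strictly convex capillary hypersurface determined by $u_\infty$.
\end{proof}

\end{document}
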